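\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\cp}{\stackrel{p}{\longrightarrow}}

\begin{document}

\title[A Short Proof for Infinite Color Urn Schemes]
{A Short Proof of the Limit Theorem for Infinite Color P\'olya Urn Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandyopadhyay and Thacker showed that a balanced urn with possibly infinitely
many colors inherits a scaling limit from its associated Markov chain. We give
a short proof which uses no random trees. It rests on one estimate, valid for
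every replacement kernel: the first $m$ draws predict the proportion of any set
of colors, at any later time, with mean square error at most $1/m$. The same
computation gives their marginal representation theorem. As an application, we
prove the conjectured almost sure convergence for all ergodic urns with
countably many colors.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya urns with infinitely many colors go back to Blackwell and MacQueen
\cite{BM}. Schemes in which a drawn color also reinforces other colors were
studied by Bandyopadhyay and Thacker, first for random walk replacements
\cite{BT17} and then for an arbitrary Markov kernel \cite{BT}. The latter paper
represents the drawn colors by a \emph{branching Markov chain} on the
\emph{random recursive tree}, and each single draw by an ordinary Markov chain
at a random time. These representations are used to obtain the \emph{limit
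theorem} \cite[Theorem 3.2]{BT}: if the chain has a scaling limit, then the
rescaled configuration of the urn converges in probability. Our references to
statements in \cite{BT} are to the 2016 preprint, not to the journal version.

The proofs of the limit theorem known to us all go through the tree. Mailler and
Marckert \cite{MM}, who allow more general normalizations, sample two vertices,
find the joint limit of their depths and of the depth of their last common
ancestor, and deduce that the two colors are asymptotically independent.
Stochastic approximation \cite{MV,JMV} avoids the tree, but those results need
Lyapunov-type or spectral hypotheses and do not allow the colors to be rescaled.

The proof given here consists of a variance bound for one martingale, followed
by the central limit theorem for independent Bernoulli variables. It needs no
coupling, no fact about random trees and no hypothesis beyond those of
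\cite{BT}. The Marginal Representation Theorem of \cite{BT} comes from the mean
of the same martingale. The Grand Representation Theorem is then no longer
needed for either result. Its original proof is a single computation, which we
do not claim to improve; we include it for completeness.

The martingale itself is not new. It is used for finitely many colors by Janson
\cite{J16}, and for general colors by Janson, Mailler and Villemonais
\cite[Lemma 3.1]{JMV}, which is the closest earlier work. There its increments
are estimated through the spectrum of the replacement operator. Our observation
is that the trivial bound on the increments is enough, once the martingale is
started at a large fixed time. This bound is uniform in the final time and in
the test function. So the test function may change with time, and rescaling
costs nothing. Restarting the mean dynamics at a late time is a familiar idea in
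stochastic approximation \cite{Be}, and the Bernoulli random time is taken from
\cite{BT17,BT}.

\subsection{Model}
Let $(S,\mathcal{S})$ be a measurable space of colors, $R$ a Markov kernel on
it, and $U_0$ a measure on it of total mass $w\in(0,\infty)$. The setting of
\cite{BT} is $w=1$; general $w$ needs no extra work. The drawn colors
$Z_0,Z_1,\ldots$ and the \emph{random configurations} $P_n$ are defined by
\begin{equation}\label{model}
U_n=U_0+\sum_{k=0}^{n-1}R(Z_k,\cdot),\qquad
P_n=\frac{U_n}{n+w},\qquad
\Prob(Z_n\in\cdot\mid\FF_n)=P_n,
\end{equation}
where $\FF_n=\sigma(Z_0,\ldots,Z_{n-1})$. The \emph{expected configuration}
$\E P_n$ is the law of $Z_n$. The \emph{associated Markov chain}
$(X_j)_{j\ge0}$ has kernel $R$. It starts with law $P_0$ under $\Prob$, and at
the point $x$ under $\Prob_x$.

\subsection{Notations}
\begin{itemize}
\item[(i)] We write $\mu f=\int f\,d\mu$ and $Rf(x)=\int f(y)\,R(x,dy)$.
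\item[(ii)] $\PP(E)$ is the space of probability measures on $E$ with the weak
topology. The arrows $\Rightarrow$ and $\cp$ stand for convergence in
distribution and in probability.
\item[(iii)] Put $\gamma_k=1/(k+1+w)$. Let $I_0,I_1,\ldots$ be independent
Bernoulli variables with $\E I_k=\gamma_k$, independent of $(X_j)$, and let
$\tau_n=I_0+\cdots+I_{n-1}$, $\tau_0=0$.
\item[(iv)] Define the Markov kernels $A_k=(1-\gamma_k)\mathrm{Id}+\gamma_kR$
and $K_{m,n}=A_m\cdots A_{n-1}$, with $K_{n,n}=\mathrm{Id}$. Multiplying out
gives $K_{m,n}=\sum_j\Prob(\tau_n-\tau_m=j)R^j$, that is,
\begin{equation}\label{K}
K_{m,n}f(x)=\E_xf(X_{\tau_n-\tau_m}).
\end{equation}
\end{itemize}

\subsection{Outline of the Paper}
Section \ref{main} proves the basic estimate and the two representation
theorems. Section \ref{weak} proves the limit theorem, Theorem \ref{limit}.
Section \ref{appl} is a further application of the estimate and is not used
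elsewhere.

\section{Main Results and Their Proofs}\label{main}

In this section the color space and the kernel are arbitrary.

\subsection{Mean Square Estimate}

\begin{theorem}\label{key}
For all $0\le m\le n$ and all measurable $f:S\to[-1,1]$,
\begin{equation}\label{est}
\E[P_nf\mid\FF_m]=P_mK_{m,n}f
\quad\text{and}\quad
\E\bigl[(P_nf-P_mK_{m,n}f)^2\bigr]\le\frac1{m+w}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{model}, $P_{k+1}=(1-\gamma_k)P_k+\gamma_kR(Z_k,\cdot)$. Hence, for
measurable $g:S\to[-1,1]$,
\[
P_{k+1}g-P_kA_kg=\gamma_k\bigl(Rg(Z_k)-P_kRg\bigr).
\]
Given $\FF_k$, the color $Z_k$ has law $P_k$, so the right side has mean zero
and variance at most $\gamma_k^2$. For $g=K_{k+1,n}f$ the left side is
$M_{k+1}-M_k$, where $M_k=P_kK_{k,n}f$. Thus $(M_k)_{k\le n}$ is a martingale
ending at $M_n=P_nf$, which is the first claim. Its increments are orthogonal,
so
\[
\E\bigl[(M_n-M_m)^2\bigr]\le\sum_{k\ge m}\frac1{(k+1+w)^2}\le\frac1{m+w}.
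\qedhere
\]
\end{proof}

\subsection{Marginal Representation Theorem}
The case $m=0$ gives \cite[Theorem 2.2]{BT}.

\begin{theorem}\label{marginal}
For every $n\ge0$ we have $Z_n\ed X_{\tau_n}$. As $n\to\infty$,
\begin{equation}\label{clock}
\frac{\tau_n}{\log n}\to1\ \text{ a.s.}
\qquad\text{and}\qquad
\frac{\tau_n-\log n}{\sqrt{\log n}}\Rightarrow N(0,1).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{est} and \eqref{K},
$\E f(Z_n)=\E P_nf=P_0K_{0,n}f=\E f(X_{\tau_n})$ whenever $|f|\le 1$.
The $I_k$ are independent and bounded by $1$, and both the mean and the variance
of $\tau_n$ are $\log n+O(1)$. So Lindeberg's theorem gives the second limit.
Kolmogorov's criterion for the strong law gives the first, because
$\sum_{k\ge2}\gamma_k/(\log k)^2<\infty$.
\end{proof}

\noindent{\bf Remark:}
The other properties asserted in \cite[Theorem 2.2]{BT} hold by construction.
The sequence $(\tau_n)$ starts at $0$, is non-decreasing and is independent of
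the chain. Each $\tau_n$ is a stopping time for the filtration
$\sigma((I_k)_{k\ge0},X_0,\ldots,X_j)$, $j\ge0$.

\subsection{Grand Representation Theorem}
Let $D_0,D_1,\ldots$ be independent, with $\Prob(D_n=-1)=w/(n+w)$ and
$\Prob(D_n=k)=1/(n+w)$ for $0\le k<n$. Declare $D_n$ to be the parent of $n$.
For $w=1$ this is the random recursive tree with root $-1$, and in general it is
the weighted version of \cite{J18}. The branching Markov chain $(W_n)_{n\ge0}$
is defined as follows. Given the tree and $W_0,\ldots,W_{n-1}$, the variable
$W_n$ has law $P_0$ if $D_n=-1$, and law $R(W_{D_n},\cdot)$ otherwise. The next
result and its argument are those of \cite[Theorem 2.1]{BT}.

\begin{theorem}\label{grand}
$(Z_n)_{n\ge0}\ed(W_n)_{n\ge0}$.
\end{theorem}

\begin{proof}
The law of $(W_0,\ldots,W_{n-1})$ given the tree involves only
$D_0,\ldots,D_{n-1}$, so this vector is independent of $D_n$. Averaging over
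$D_n$, the law of $W_n$ given this vector is
\begin{equation}\label{Q}
Q_n=\frac1{n+w}\Bigl(U_0+\sum_{k=0}^{n-1}R(W_k,\cdot)\Bigr).
\end{equation}
This is the rule \eqref{model}, which determines all finite dimensional laws.
\end{proof}

\section{Weak Asymptotic of the Urn Configuration}\label{weak}

Now let $S$ be a Borel subset of $\R^d$ with its Borel $\sigma$-algebra. We make
the assumption of \cite{BT}, which we need only for deterministic starting
points.

\begin{itemize}
\item[{\bf (A)}] There are $\Lambda\in\PP(\R^d)$, $\bv\in\R^d$,
$a:\R_+\to\R$ and $b:\R_+\to\R_+$ such that, under $\Prob_x$ for every
$x\in S$,
\[
Y_j:=\frac{X_j-a(j)\bv}{b(j)}\Rightarrow\Lambda\qquad(j\to\infty).
\]
\end{itemize}
The three cases treated in \cite{BT} are the following.
\begin{itemize}
\item[(a)] $a\equiv0$ and $b\equiv1$.
\item[(b)] $a\equiv0$ and $b$ is regularly varying.
\item[(c)] $a$ is differentiable, $b$ is regularly varying, and
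$a'(t)\to\tilde a$ and $\sqrt t/b(t)\to\tilde b$ as $t\to\infty$, with both
limits finite.
\end{itemize}
We handle them together. Put $c=0$ in cases (a) and (b), and
$c=\tilde a\tilde b$ in case (c). With $Y\sim\Lambda$ and $G\sim N(0,1)$
independent, define
\[
\theta_n(x)=\frac{x-a(\log n)\bv}{b(\log n)},
\qquad
\Xi=\text{the law of }Y+cG\bv.
\]
In particular, $\Xi=\Lambda$ when $c=0$.

Recall that $b$ is \emph{regularly varying} if it is measurable and eventually
positive, and $b(\lambda t)/b(t)\to\lambda^\alpha$ as $t\to\infty$ for some
$\alpha\in\R$ and all $\lambda>0$. The convergence is then uniform for $\lambda$
in compact subsets of $(0,\infty)$ \cite[Theorem 1.5.2]{BGT}. So in all three
cases
\begin{equation}\label{rv}
b(s)/b(t)\to1\quad\text{whenever }t\to\infty\text{ and }s/t\to1.
\end{equation}
Changing $b$ on a bounded set, we may assume that $b>0$ everywhere.

\subsection{Asymptotic of the Associated Markov Chain}
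The following lemma does not involve the urn. It is the change of normalization
which is also made in \cite{BT,MM}.

\begin{lemma}\label{chain}
Assume {\bf (A)} and one of \textup{(a)--(c)}. For fixed $m\ge0$ and $x\in S$,
we have $\theta_n(X_{\tau_n-\tau_m})\Rightarrow\Xi$ under $\Prob_x$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Write $t=\log n$, $s=\tau_n-\tau_m$ and $G_n=(s-t)/\sqrt t$. As
$0\le\tau_m\le m$, \eqref{clock} gives $s/t\to1$ a.s.\ and $G_n\Rightarrow G$.
Let $\varphi_j$ and $\varphi$ be the characteristic functions of $Y_j$ and $Y$.
Since $s$ is independent of the chain and tends to infinity,
\[
\E_x\bigl[e^{i\langle u,Y_s\rangle+irG_n}\bigr]
=\E\bigl[\varphi_s(u)e^{irG_n}\bigr]\to\varphi(u)e^{-r^2/2},
\qquad u\in\R^d,\ r\in\R.
\]
Thus $(Y_s,G_n)\Rightarrow(Y,G)$. Next,
\[
\theta_n(X_s)=\frac{b(s)}{b(t)}\,Y_s+c_nG_n\bv,
\qquad
c_n=\frac{a(s)-a(t)}{s-t}\cdot\frac{\sqrt t}{b(t)},
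\]
where we set $c_n=c$ if $s=t$. Almost surely $b(s)/b(t)\to1$, by \eqref{rv}.
Also $c_n\to c$ a.s., trivially in cases (a) and (b) and by the mean value
theorem in case (c). Slutsky's theorem finishes the proof.
\end{proof}

\subsection{Asymptotic of the Random Configuration of the Urn}
We can now prove the limit theorem \cite[Theorem 3.2]{BT}. Let
$P_n^{\mathrm{cs}}=P_n\circ\theta_n^{-1}$ be the centered and scaled
configuration.

\begin{theorem}\label{limit}
Assume {\bf (A)} and one of \textup{(a)--(c)}. Then, for every $U_0$,
\[
P_n^{\mathrm{cs}}\cp\Xi\quad\text{in }\PP(\R^d).
\]
\end{theorem}

\begin{proof}
Let $g:\R^d\to[-1,1]$ be continuous, put $f_n=g\circ\theta_n$, and fix $m$.
By \eqref{K} and Lemma \ref{chain}, $K_{m,n}f_n(x)\to\Xi g$ for every $x\in S$.
Bounded convergence, first under $P_m$ and then under $\Prob$, gives
$\E|P_mK_{m,n}f_n-\Xi g|\to0$. Hence, by Theorem \ref{key},
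\[
\limsup_{n\to\infty}\E|P_nf_n-\Xi g|\le(m+w)^{-1/2}.
\]
Since $m$ is arbitrary and $P_nf_n=P_n^{\mathrm{cs}}g$, we obtain
\begin{equation}\label{L1}
\E|P_n^{\mathrm{cs}}g-\Xi g|\to0.
\end{equation}
The topology of $\PP(\R^d)$ is given by the metric
$\rho(\mu,\nu)=\sum_{i\ge1}2^{-i}|\mu g_i-\nu g_i|$, where $(g_i)$ is dense in
the unit ball of $C_0(\R^d)$. By \eqref{L1},
$\E\rho(P_n^{\mathrm{cs}},\Xi)\to0$.
\end{proof}

\noindent{\bf Remark:}
In case (a) the conclusion is written in \cite{BT} as $P_n\cp\Lambda$ in
$\PP(S)$, which presupposes $\Lambda(S)=1$. This is the same statement. Indeed,
the open sets of $S$ are the traces of those of $\R^d$, so by the portmanteau
theorem $\PP(S)$ carries the topology induced from $\PP(\R^d)$.

\subsection{Asymptotic of the Expected Configuration and of the Branching Chain}
The following gives Theorem 3.3 and Theorem 3.1(a)--(c) of \cite{BT}.

\begin{cor}
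Under the hypotheses of Theorem \ref{limit}, $\theta_n(Z_n)\Rightarrow\Xi$, and
$Q_n\circ\theta_n^{-1}\cp\Xi$ in $\PP(\R^d)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{L1}, as
$\E g(\theta_n(Z_n))=\E P_n^{\mathrm{cs}}g$. The second follows from Theorem
\ref{limit}, as $Q_n\ed P_n$ by \eqref{Q} and Theorem \ref{grand}.
\end{proof}

\noindent{\bf Remark:}
Theorem 3.1 of the preprint \cite{BT} opens with an intermediate assertion,
namely that the rescaled law $q_n$ of $W_n$, given $W_0,\ldots,W_{n-1}$
\emph{and} the tree up to vertex $n$, converges to $\Lambda$. We omit it because
it fails as worded. Take $S=\{0,1\}$ and $R(0,0)=R(1,1)=2/3$, so that case (a)
holds with $\Lambda$ uniform. With probability $n/(n+w)$ we have
$q_n=R(W_{D_n},\cdot)$, which is at total variation distance $1/6$ from
$\Lambda$.

\section{Applications}\label{appl}

The examples in \cite[Section 4]{BT} use the tree only through the limit
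theorems proved above, and we do not repeat them. In the first example, Theorem
\ref{key} gives more.

\subsection{$S$ is Countable and $R$ is Ergodic}
Almost sure convergence in this case was conjectured in \cite[Section 4.1]{BT},
and again by Bandyopadhyay, Janson and Thacker \cite[Conjecture 1.3]{BJT}. It is
known under uniform ergodicity \cite{BJT} and under the hypotheses of
\cite{MV,JMV}. We know of no earlier proof in general. The first step below uses
two classical devices, Kac's return time identity and the almost
supermartingales of Robbins and Siegmund \cite{RS}, and derives what it needs
of each.

\begin{theorem}\label{strong}
Let $S$ be countable and let $\pi$ be a probability on $S$ such that
$R^j(x,y)\to\pi(y)$ for all $x,y\in S$. Then, for every $U_0$, almost surely
\[
P_n\to\pi\quad\text{and}\quad\frac1n\sum_{k=0}^{n-1}\delta_{Z_k}\to\pi
\quad\text{in }\ell^1(S).
\]
\end{theorem}

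\begin{proof}
By Scheff\'e's lemma, pointwise and $\ell^1$ convergence agree for probabilities
on $S$. In particular $R^jf\to\pi f$ pointwise for bounded $f$, and $\pi R=\pi$.
Fix $o\in S$ with $\pi(o)>0$, and put
\[
T=\inf\{j\ge0:X_j=o\},\qquad h_l(x)=\Prob_x(T>l).
\]
Letting $j\to\infty$ in $R^j(x,o)=\sum_{i\le j}\Prob_x(T=i)R^{j-i}(o,o)$ gives
$\Prob_x(T<\infty)=1$. So $h_l\downarrow0$ pointwise. Set
$l_k=\lfloor\log(k+1)\rfloor$ and $H_k=P_kh_{l_k}$.

\smallskip
\emph{Step 1: $H_k\to0$ a.s.}
Conditioning on the first step gives $Rh_l=h_{l+1}+r_l\bone_{\{o\}}$, where
$r_l=Rh_l(o)$. Integrating against $\pi$ gives
$\pi(o)r_l=\pi h_l-\pi h_{l+1}$, so $\sum_lr_l<\infty$. There are at most
$e^{l+1}$ indices $k$ with $l_k=l$, and each has $\gamma_k\le e^{-l}$. Hence
$\sum_k\gamma_kr_{l_k}<\infty$. Since $Rh_l\le h_l+r_l$,
\[
\E[H_{k+1}\mid\FF_k]\le\E[P_{k+1}h_{l_k}\mid\FF_k]=P_kA_kh_{l_k}
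\le H_k+\gamma_kr_{l_k}.
\]
Thus $H_k+\sum_{j\ge k}\gamma_jr_{l_j}$ is a non-negative supermartingale, and
$H_k$ converges a.s. For every $l$, Theorem \ref{marginal} gives
\[
\limsup_k\E H_k\le\lim_k\E h_l(X_{\tau_k})=\pi h_l.
\]
As $\pi h_l\to0$, Fatou's lemma shows that the limit of $H_k$ is $0$.

\smallskip
\emph{Step 2: convergence along $n=i^8$.}
Fix $y\in S$, and let $f=\bone_{\{y\}}-\pi(y)$ and
$\varepsilon_l=\sup_{j\ge l}|R^jf(o)|$, so that $\varepsilon_l\to0$. For
$j\ge2l$, the Markov property gives
\[
|R^jf(x)|\le\Prob_x(T>l)+\sum_{i\le l}\Prob_x(T=i)\,|R^{j-i}f(o)|
\le h_l(x)+\varepsilon_l.
\]
Taking $l=l_m$ and using \eqref{K},
\[
|P_mK_{m,n}f|\le H_m+\varepsilon_{l_m}+\Prob(\tau_n-\tau_m<2l_m).
\]
Let $m=i^2$, $n=i^8$ and $i\to\infty$. By \eqref{clock},
$(\tau_n-\tau_m)/\log i\to6$ a.s., while $2l_m/\log i\to4$. Together with
Step 1, this shows that the right side tends to $0$ a.s. By Theorem \ref{key},
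\[
\E\sum_{i\ge1}\bigl(P_{i^8}f-P_{i^2}K_{i^2,i^8}f\bigr)^2
\le\sum_{i\ge1}i^{-2}<\infty,
\]
so the summands tend to $0$ a.s. Therefore $P_{i^8}(y)\to\pi(y)$ a.s.

\smallskip
\emph{Step 3: all $n$.}
Since $U_n(y)$ is non-decreasing in $n$ and $(i+1)^8/i^8\to1$, Step 2 gives
$P_n(y)\to\pi(y)$ a.s. Finally, the series
$\sum_k(\bone_{\{Z_k=y\}}-P_k(y))/(k+1)$ converges a.s., because its partial
sums form an $L^2$-bounded martingale. By Kronecker's lemma,
$n^{-1}\sum_{k<n}(\bone_{\{Z_k=y\}}-P_k(y))\to0$ a.s., so the frequency of $y$
also tends to $\pi(y)$. As $S$ is countable, both limits hold a.s.\ for all $y$
at once, and hence in $\ell^1(S)$.
\end{proof}

\section{Conclusion}

In any balanced urn of the form \eqref{model}, the draw $Z_k$ contributes at
most $\gamma_k^2$ to the variance of a later proportion, and these contributions
are summable. So only the first few draws can prevent a deterministic limit.
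Their influence is carried forward by the associated Markov chain, which under
{\bf (A)} forgets its starting point. The limit theorem needs nothing more about
the urn, and in particular nothing about the genealogy of its balls.

\end{document}
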